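\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,float}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
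\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{The classification of ruled Fano fourfolds,\\ with an application to small modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the smooth Fano 4-folds of the form $\PP_Y(\cE)$, where $\cE$ is a rank two vector bundle on an arbitrary smooth projective threefold $Y$. This completes the classification begun by Szurek and Wi\'sniewski. The pairs $(Y,\cE)$ fall into $185$ types. In $23$ of them $\cE$ is indecomposable, and it is then the pull-back of one of eleven explicit bundles. We then consider $\PP^1$-bundles that are only related to a smooth Fano 4-fold by a small $\mathbb{Q}$-factorial modification (SQM). Over $83$ of the $105$ families of Fano threefolds, including all those with $\rho_Y\ge 4$, we prove that such a $\PP^1$-bundle is already Fano, so that it appears in our list. The bound on $\rho_Y$ is sharp.
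\end{abstract}

\tableofcontents

\section{Introduction}

A vector bundle $\cE$ on a projective manifold $Y$ is called a \emph{Fano bundle} if $\PP_Y(\cE)$ is Fano. Szurek and Wi\'sniewski \cite{SW90a} proved that $Y$ is then Fano, and started the classification of rank two Fano bundles on threefolds, that is, of \emph{ruled Fano 4-folds}. The answer is known for $Y=\PP^3$ and $Y=Q^3$ \cite{SW90a,SSW91}, for 4-folds of index two \cite{Wis89}, and for all $Y$ with Picard number one, by Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS14}. See also \cite{Lan98} for scrolls, and \cite{FHI25} for weak Fano bundles in Picard number one. To our knowledge, no complete classification was available over the $88$ families of Fano threefolds with $\rho_Y\ge2$.

Our main theorem gives the classification over every base (Theorem \ref{Main}). Up to twist there are
\[
105\text{ trivial},\qquad 57\text{ non-trivial decomposable},\qquad 23\text{ indecomposable}
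\]
types of pairs $(Y,\cE)$. In particular, a ruled Fano 4-fold with Picard number at least $5$ is a product. Together with the results on rank three Fano bundles on surfaces \cite{SW90c,CO06} and the elementary case of bundles on $\PP^1$, this completes the list of Fano 4-folds that are projective bundles.

In the birational approach to Fano 4-folds (see \cite{Cas13,CS24}) one also meets $\PP^1$-bundles that become Fano only after an SQM. Pastorino \cite{Pas26} recently posed the problem of classifying them over $\PP^3$. He restricted their Chern classes, and found a non-Fano example. We consider the same problem over an arbitrary Fano threefold, and solve it for $83$ of the $105$ families: over these, the only solutions are the Fano bundles of Theorem \ref{Main} (Theorem \ref{MainSQM}). We do not classify the non-Fano solutions over the other $22$ families, which include $\PP^3$, but we show that they exist with $\rho_Y=2$ and with $\rho_Y=3$.

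Our starting point is that a Fano bundle descends along the blow-up of a curve. The analogous descent for surfaces is used in \cite{SW90b,CO06}. It reduces the problem to the primitive Fano threefolds of Mori and Mukai, where we use conic bundles to reach the known cases of surfaces and of Picard number one. Exactly one further bundle appears, and it comes from the nodal quadric. We then climb back up, using curves of anticanonical degree one in $\PP(\cE)$ to decide which blow-ups are allowed. The same curves control the small modifications.

\paragraph{Notation and Conventions.}
All varieties are complex and projective. A \emph{contraction} is a surjective morphism with connected fibers onto a normal variety. An SQM is a birational map between normal $\mathbb{Q}$-factorial varieties that is an isomorphism in codimension one.

Throughout, $\cE$ is a rank two vector bundle on a smooth threefold $Y$, and $\pi\colon X=\PP(\cE)\to Y$ is the bundle of its one-dimensional quotients, with tautological divisor $\xi$. We set
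\[
A:=-K_Y,\qquad \delta(\cE):=4c_2(\cE)-c_1(\cE)^2,\qquad\text{so that}\quad -K_X=2\xi+\pi^*(A-c_1(\cE)).
\]
A \emph{twist} of $\cE$ is its tensor product with a line bundle; it changes neither $X$ nor $\delta(\cE)$.

An \emph{$A$-line} is an irreducible rational curve $C\subset Y$ with $A\cdot C=1$. The word \emph{line} alone has its usual projective meaning. The \emph{length} of an extremal ray of $\NE(Y)$ is the minimal $A$-degree of a rational curve with class in the ray. The discriminant curve of a conic bundle $g\colon Y\to S$ is denoted by $\Delta$; it may be empty.

Fano threefolds are numbered as in the tables of Mori and Mukai \cite{MM81}, so that 3-17 is no.~17 among those with $\rho=3$. We write $Q^3$ for the smooth quadric, $V_d$ for a del Pezzo threefold of degree $d\le5$, $W\subset\PP^2\times\PP^2$ for the flag variety, and $S_d$ for a del Pezzo surface of degree $d$. Finally, $\cQ$ is the rank two universal quotient bundle on the Grassmannian $G(1,m)$ of lines in $\PP^m$.

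\section{The main theorem}

We first list the bundles from which all indecomposable examples are obtained.

\begin{definition}
The \emph{model bundles} are the following globally generated rank two vector bundles $\cF_i$ on varieties $Z_i$. Cokernels are required to be locally free.
\begin{center}
\begin{tabular}{|c|c|p{9.6cm}|}
\hline
 & $Z_i$ & bundle\\
\hline
$\cF_1$ & $\PP^2$ & $T_{\PP^2}(-1)$\\
$\cF_2$ & $\PP^2$ & $\coker(\cO(-1)\to\cO^{\oplus2}\oplus\cO(1))$\\
$\cF_3$ & $\PP^2$ & $\coker(\cO(-1)^{\oplus2}\to\cO^{\oplus4})$\\
$\cF_4$ & $\PP^2$ & $\coker(\cO(-2)\to\cO^{\oplus3})$\\
$\cF_5$ & $\PP^1\times\PP^1$ & $\coker(\cO(-1,-1)\to\cO^{\oplus3})$\\
$\cF_6$ & $\PP^3$ & a null correlation bundle, twisted by $\cO(1)$\\
$\cF_7$ & $Q^3$ & restriction of $\cQ$ to a smooth hyperplane section of $G(1,3)$\\
$\cF_8$ & $Q^3$ & pull-back of $\cF_6$ by a finite linear projection $Q^3\to\PP^3$\\
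$\cF_9$ & $V_4$ & restriction of $\cQ$ to a quadric section of $G(1,3)$, or pull-back of $\cF_7$ by a double cover $V_4\to Q^3$\\
$\cF_{10}$ & $V_5$ & restriction of $\cQ$ to a linear section of $G(1,4)$\\
$\cF_{11}$ & nodal quadric & restriction of $\cQ$ to a singular hyperplane section of $G(1,3)$\\
\hline
\end{tabular}
\end{center}
\end{definition}

The two forms of $\cF_9$ belong to one family: in both, $V_4$ is cut out on the cone over $G(1,3)$ by a hyperplane and a quadric.

\begin{theorem}\label{Main}
Let $\cE$ be a rank two vector bundle on a smooth projective threefold $Y$. Then $X=\PP(\cE)$ is Fano if and only if $Y$ is Fano and, up to twist and isomorphism, one of the following holds:
\begin{itemize}
\item[(a)] $\cE=\cO_Y^{\oplus2}$ \emph{($105$ types)};
\item[(b)] $\cE=\cO_Y\oplus\cO_Y(L)$, with $(Y,L)$ as in Table \ref{TableSplit} \emph{($57$ types)};
\item[(c)] $\cE=f^*\cF_i$, with $f\colon Y\to Z_i$ a contraction as in Table \ref{TableInd} \emph{($23$ types)}.
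\end{itemize}
The bundles in (c) are indecomposable.
\end{theorem}

We count pairs $(Y,\cE)$, so a 4-fold with several $\PP^1$-bundle structures may appear more than once.

\begin{table}[H]
\centering\small
\begin{tabular}{|p{4.8cm}|c|p{5.6cm}|c|}
\hline
$Y$ & $A$ & $L$ & types\\
\hline
$\PP^3$ & $4$ & $1,\ 2,\ 3$ & 3\\
$Q^3$ & $3$ & $1,\ 2$ & 2\\
$V_1,\dots,V_5$ & $2$ & $1$ & 5\\
\hline
2-18, 2-24, 2-25, 2-27, 2-29, 2-30, 2-31, 2-36 & $(2,1)$ & $(1,0)$ & 8\\
2-32 & $(2,2)$ & $(1,0),\ (1,\pm1)$ & 3\\
2-33 & $(3,1)$ & $(1,0),\ (2,0)$ & 2\\
2-34 & $(2,3)$ & $(0,1),\ (0,2),\ (1,b)$ with $|b|\le2$ & 7\\
2-35 & $(2,2)$ & $(1,0),\ (0,1),\ (1,\pm1)$ & 4\\
\hline
3-17, 3-24, 3-25, 3-30, 3-31 & & $\zeta$ & 5\\
3-19, 3-26 & & $H$ & 2\\
3-27 $=(\PP^1)^3$ & $(2,2,2)$ & $(1,0,0),\ (1,\pm1,0),\ (1,1,\pm1)$ & 5\\
3-28 $=\PP^1\times\FF_1$ & & $h,\ H,\ h\pm H$ & 4\\
\hline
$\PP^1\times S_d$, $1\le d\le7$ & & $h$ & 7\\
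\hline
\end{tabular}
\caption{Non-trivial decomposable Fano bundles. Coordinates refer to the primitive generators of the nef cone. The classes $h$ and $H$ are the pull-backs of $\cO(1)$ from $\PP^1$ and $\PP^2$, and $\zeta$ is the tautological class in Theorem \ref{MM}(d).}\label{TableSplit}
\end{table}

\begin{table}[H]
\centering\small
\begin{tabular}{|c|c|l|c|}
\hline
bundle & $Y$ & description of $Y$ and $f$ & $(-K_X)^4$\\
\hline
$\cF_1$ & 2-18 & the conic bundle onto $\PP^2$ & 144\\
 & 2-24 & the conic bundle with singular fibers & 192\\
 & 2-32 & $W\to\PP^2$ & 336\\
 & 2-34 & $\PP^1\times\PP^2\to\PP^2$ & 384\\
 & 2-35 & $\Bl_p\PP^3\to\PP^2$ & 400\\
 & 3-17 & $\PP^1\times\PP^2$ blown up along the graph of a conic & 240\\
 & 3-19 & $\Bl_p\PP^3$ blown up along a conic whose plane misses $p$ & 256\\
 & 3-24 & $\PP^1\times\PP^2$ blown up along the graph of a line & 288\\
 & 3-26 & $\PP^1\times\PP^2$ blown up along $\{pt\}\times\text{line}$ & 320\\
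 & 3-28 & $\PP^1\times\PP^2$ blown up along $\PP^1\times\{pt\}$ & 336\\
\hline
$\cF_2,\cF_3,\cF_4$ & 2-34 & $\PP^1\times\PP^2\to\PP^2$ & 368, 304, 240\\
$\cF_5$ & 3-27 & $(\PP^1)^3\to\PP^1\times\PP^1$ & 288\\
\hline
$\cF_6$ & $\PP^3$ & identity & 384\\
 & 2-33 & blow-up of a line & 304\\
\hline
$\cF_7$ & $Q^3$ & identity & 384\\
 & 2-29 & blow-up of a conic & 272\\
 & 2-31 & blow-up of a line & 320\\
\hline
$\cF_8$ & $Q^3$ & identity & 240\\
$\cF_9$ & $V_4$ & identity & 192\\
$\cF_{10}$ & $V_5$ & identity & 272\\
$\cF_{11}$ & 3-31 & blow-up of the node & 368\\
\hline
\end{tabular}
\caption{Indecomposable Fano bundles. In the first block, when $Y$ is given as a blow-up along a curve, $f$ is the blow-up followed by the projection to $\PP^2$.}\label{TableInd}
\end{table}

The last column is computed from $K_{X/Y}^2=-\pi^*\delta(\cE)$, which gives $(-K_X)^4=8(A^3-A\cdot\delta(\cE))$.

\begin{corollary}
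A ruled Fano 4-fold with Picard number at least $5$ is isomorphic to $Y\times\PP^1$ or to $\FF_1\times S_d$.
\end{corollary}

Our second theorem shows that, over most Fano threefolds, allowing an SQM does not enlarge the list.

\begin{theorem}\label{MainSQM}
Let $Y$ be a Fano threefold.
\begin{itemize}
\item[(a)] Suppose that $X=\PP(\cE)$ is an SQM of a smooth Fano 4-fold, and is not Fano. Then $\cE$ is indecomposable, and $Y$ belongs to one of the $22$ families
\begin{center}
$\PP^3$, $Q^3$, $V_1,\dots,V_5$;\qquad \emph{2-25, 2-27, 2-29, \dots, 2-36;\qquad 3-25, 3-27, 3-28, 3-30, 3-31.}
\end{center}
In particular $\rho_Y\le3$.
\item[(b)] Such an $X$ exists over the threefolds \emph{2-33} and \emph{3-25}.
\end{itemize}
\end{theorem}

Theorem \ref{Main} is proved in Sections \ref{SecNec} and \ref{SecList}, and Theorem \ref{MainSQM} in Section \ref{SecSQM}.

\section{Necessary conditions on $\cE$ for $\PP(\cE)$ to be Fano}\label{SecNec}

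In this section we show that an indecomposable Fano bundle is the pull-back of a model bundle. We begin with the two classification results that we use.

\begin{theorem}[\cite{SW90b}; \cite{MOS14}, Theorem 1.1]\label{Known}
Up to twist, the indecomposable rank two Fano bundles on $\PP^2$ and $\PP^1\times\PP^1$ are $\cF_1,\dots,\cF_5$. Those on Fano threefolds with Picard number one are $\cF_6,\dots,\cF_{10}$.
\end{theorem}

A Fano threefold is \emph{primitive} if it is not the blow-up of a Fano threefold along a smooth irreducible curve. The next statement collects what we need from the classification of Mori and Mukai \cite{MM81,MM83}; see also \cite[Chapters 7 and 12]{IP99}. Part (d) is also the union of the lists of $\PP^1$-bundles in \cite{SW90b} and of blow-ups of points in \cite{BCW02}.

\begin{theorem}\label{MM}
Let $Y$ be a Fano threefold.
\begin{itemize}
\item[(a)] Suppose that $Y$ is primitive and $\rho_Y\ge2$. Then either $\rho_Y=2$ and $Y$ has a conic bundle onto $\PP^2$, or $\rho_Y=3$ and $Y$ has a conic bundle onto $\PP^1\times\PP^1$. It can be chosen with $\Delta\ne\emptyset$, unless $Y$ is one of
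\[
W,\qquad \PP_{\PP^2}(\cO\oplus\cO(a))\ \ (a=0,1,2),\qquad (\PP^1)^3,\qquad \PP_{\PP^1\times\PP^1}(\cO\oplus\cO(1,1)).
\]
These are \emph{2-32, 2-34, 2-35, 2-36, 3-27, 3-31}. The other primitive families are \emph{2-2, 2-6, 2-8, 2-18, 2-24, 3-1, 3-2}.

\item[(b)] Suppose that $\rho_Y=2$. Let $C_1,C_2$ be rational curves of minimal degree in the two extremal rays, and $\mu_i=A\cdot C_i$. The primitive generators of the nef cone form a basis of $\Pic(Y)$ dual to $C_1,C_2$. The families with $(\mu_1,\mu_2)\ne(1,1)$ are the twelve in the second block of Table \ref{TableSplit}, where $A=(\mu_1,\mu_2)$.

If $\mu_1=\mu_2=1$, there are three possibilities: both extremal contractions are birational; one of them is a conic bundle onto $\PP^2$ with $\Delta\neq\emptyset$; one is the blow-up of a curve of positive genus, and the other is a fibration in del Pezzo surfaces of degree at most $6$.

\item[(c)] Suppose that $\rho_Y\ge3$ and that $Y$ is not \emph{3-18, 3-25, 3-27, 3-28, 3-30, 3-31}. Then $Y$ has a conic bundle with $\Delta\ne\emptyset$ onto $\PP^2$, $\PP^1\times\PP^1$ or $\FF_1$. The threefold \emph{3-18} is the blow-up of $\PP^3$ along a disjoint line and conic.

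\item[(d)] Suppose that $\rho_Y\ge3$ and that some extremal ray has length at least $2$. Then $Y$ is one of the following:
\begin{itemize}
\item a product of $\PP^1$ and a del Pezzo surface;
\item $\PP_S(\cV)$, with tautological class $\zeta$, where $\cV$ is $\cF_5$, $\cO(1,0)\oplus\cO(0,1)$ or $\cO\oplus\cO(1,1)$ on $S=\PP^1\times\PP^1$ \emph{(3-17, 3-25, 3-31)}, or the pull-back to $S=\FF_1$ of $\cF_1$ or $\cO_{\PP^2}\oplus\cO_{\PP^2}(1)$ \emph{(3-24, 3-30)};
\item the blow-up of $\PP^3$ at a point $p$ and along a smooth curve of degree $1$, $2$ or $3$ in a plane missing $p$ \emph{(3-26, 3-19, 3-14)}.
\end{itemize}
\end{itemize}
\end{theorem}

\paragraph{Rational curves.}
Let $C\subset Y$ be an irreducible rational curve, and suppose that $\cE$ pulls back to $\cO(a)\oplus\cO(b)$ on its normalization. We set
\[
e(C):=|a-b|,\qquad d(C):=A\cdot C-e(C).
\]
We use the notation $e(C)$ also for bundles on surfaces. Note that $e(C)\equiv c_1(\cE)\cdot C$ mod $2$. The quotient of smaller degree defines a curve in $X$, birational to $C$, with anticanonical degree $d(C)$ (compare \cite[Remark 2.5]{CS24}). Therefore
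\begin{equation}\label{Basic}
X\text{ is Fano}\ \Longrightarrow\ d(C)\ge1\text{ for every }C.
\end{equation}
In particular, a Fano bundle has $e=0$ and even degree on every $A$-line.

\begin{lemma}\label{Sections}
Let $g\colon Y\to S$ be a conic bundle, with $Y$ Fano. Let $\lambda\subset S$ be a smooth rational curve such that $g^{-1}(\lambda)$ is smooth and not isomorphic to $\PP^1\times\PP^1$. Then there is a curve $C\subset Y$ mapping isomorphically onto $\lambda$, with $A\cdot C\le1+\lambda^2$.

If the hypothesis holds for a general line in $S=\PP^2$, or for a general fiber of a $\PP^1$-bundle $S\to\PP^1$, then the conclusion holds for every line, respectively every fiber.
\end{lemma}
\begin{proof}
The surface $g^{-1}(\lambda)$ is a Hirzebruch surface $\FF_n$ with $n>0$, or a non-trivial blow-up of a Hirzebruch surface. Hence it has a section $C$ with $C^2\le-1$, and adjunction gives $A\cdot C=C^2+2+\lambda^2$. When $\lambda$ specializes, one component of the limit cycle maps isomorphically onto the special curve. Its degree is not larger, because $A$ is ample.
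\end{proof}

\paragraph{Descent.}
\begin{lemma}\label{Descent}
\leavevmode
\begin{itemize}
\item[(a)] Let $\sigma\colon Y\to Y'$ be the blow-up of a smooth irreducible curve in a smooth threefold. If $e=0$ on every non-trivial fiber, then a twist of $\cE$ is the pull-back of a vector bundle on $Y'$.
\item[(b)] Let $g\colon Y\to S$ be a conic bundle onto a smooth rational surface. If $e=0$ on the components of all but finitely many fibers, then a twist of $\cE$ is the pull-back of a vector bundle on $S$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) After twisting by a multiple of the exceptional divisor, $\cE$ is trivial on every fiber. The conormal bundle of a non-trivial fiber is $\cO\oplus\cO(1)$, so a trivialization extends to all its infinitesimal neighborhoods. By the theorem on formal functions, $\sigma_*\cE$ is locally free and $\cE=\sigma^*\sigma_*\cE$. The same argument applies to the blow-up of a point on a surface.

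(b) Only finitely many fibers are non-reduced. Hence there is an open subset $S^\circ\subset S$, with finite complement, over which $\cEnd(\cE)$ is trivial on every fiber. By cohomology and base change, over $S^\circ$ it is the pull-back of the Azumaya algebra $g_*\cEnd(\cE)$. Since $\Br(S^\circ)=\Br(S)=0$, this algebra is $\cEnd(\cF)$ for a rank two bundle $\cF$, and $\cF$ extends to a vector bundle on the smooth surface $S$. Thus $\cE$ and a twist of $g^*\cF$ are isomorphic outside a subset of codimension two, and therefore on all of $Y$.
\end{proof}

\begin{lemma}\label{FanoDown}
Suppose that $\cE$ is a Fano bundle.
\begin{itemize}
\item[(a)] If $\sigma\colon Y\to Y'$ is the blow-up of a Fano threefold along a smooth irreducible curve $B$, then up to twist $\cE=\sigma^*\cE'$, with $\cE'$ a Fano bundle.
\item[(b)] If $g\colon Y\to S$ is a conic bundle onto $\PP^2$ or $\PP^1\times\PP^1$, and $\cE$ has even degree on its fibers, then up to twist $\cE=g^*\cE'$, with $\cE'$ a Fano bundle. The degree is always even when $\Delta\ne\emptyset$.
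\end{itemize}
\end{lemma}
\begin{proof}
The non-trivial fibers of $\sigma$ and the components of the singular fibers of $g$ are $A$-lines, and the smooth fibers of $g$ have $A$-degree $2$. So the existence of $\cE'$ and the last assertion follow from (\ref{Basic}) and Lemma \ref{Descent}. Let $\pi'$ be the projection of $X':=\PP(\cE')$, and $q\colon X\to X'$ the induced morphism. The cone $\NE(X')=q_*\NE(X)$ is closed, so it is enough to prove that $-K_{X'}\cdot\Gamma>0$ for every irreducible curve $\Gamma\subset X'$.

(a) Let $D\subset Y$ be the exceptional divisor. It contains a curve $C$ with $D\cdot C\ge0$. Indeed, $\deg\cN_{B/Y'}=-K_{Y'}\cdot B+2g(B)-2$. If $g(B)\geq1$, then $(D|_D)^2=-\deg\cN_{B/Y'}<0$, so $-D|_D$ is not nef. If $g(B)=0$, then $\cN_{B/Y'}$ has a summand of non-negative degree, and we take the corresponding section. Note that $C$ dominates $B$.

Since $q^*(-K_{X'})=-K_X+\pi^*D$, it suffices to find a curve in $X$ that maps onto $\Gamma$ and has non-negative intersection with $\pi^*D$. If $\Gamma$ is a fiber of $\pi'$, take a fiber of $\pi$. If $\pi'(\Gamma)\not\subset B$, take the strict transform. If $\pi'(\Gamma)=B$, take a component of $C\times_B\Gamma$.

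(b) We have $K_X=q^*K_{X'}+\pi^*K_{Y/S}$, and $g_*(K_{Y/S}^2)\equiv-\Delta$ by the discriminant formula for conic bundles. Hence
\[
0<K_X^2\cdot q^*\Gamma=(-4K_{X'}-\pi'^*\Delta)\cdot\Gamma .
\]
Every effective divisor on $S$ is nef, so $-K_{X'}\cdot\Gamma>0$.
\end{proof}

\paragraph{Primitive threefolds.}
\begin{proposition}\label{Primitive}
Let $Y$ be a primitive Fano threefold with $\rho_Y\ge2$, and $\cE$ an indecomposable Fano bundle. Then, up to twist, one of the following holds:
\begin{itemize}
\item $\cE=g^*\cF_i$, where $i\le5$ and $g$ is a conic bundle as in Theorem \ref{MM}(a), with $\Delta\neq\emptyset$ unless $Y$ is one of the six threefolds displayed there;
\item $Y$ is \emph{3-31} and $\cE$ is the pull-back of $\cF_{11}$.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma \ref{FanoDown}(b) and Theorem \ref{Known}, we may assume that $Y$ is one of those six threefolds, and that $\cE$ has odd degree on the fibers of each of its $\PP^1$-bundle structures $g\colon Y\to S$. Then $e=1$ on every fiber, by (\ref{Basic}). The summands of larger degree form a line subbundle, so after a twist we have a non-split sequence
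\begin{equation}\label{Ext}
0\to\cO_Y(N)\to\cE\to\cO_Y\to0,
\end{equation}
where $N$ has degree $1$ on the fibers of $g$. In particular
\[
\delta(\cE)=-N^2,\qquad H^1(S,g_*\cO_Y(N))\ne0 .
\]

If $Y=\PP_{\PP^2}(\cO\oplus\cO(a))$, then $g_*\cO_Y(N)$ is a sum of line bundles on $\PP^2$, and has no $H^1$.

If $Y=W$, then $g_*\cO_Y(N)=T_{\PP^2}(b-1)$, where $b$ is the degree of $N$ on the fibers of the other projection. This has non-zero $H^1$ only for $b=-2$, while $b$ is odd.

If $Y=(\PP^1)^3$, write $N=(1,b,c)$, with $b,c$ odd. A second projection gives in the same way a class $N'=(a',1,c')$ with $N'^2=N^2$. This means $b=a'$, $c=a'c'$ and $bc=c'$. Hence $c=b^2c$ and $b=\pm1$. By symmetry $c=\pm1$, and then $H^1(Y,\cO_Y(N))=0$.

Therefore $Y$ is 3-31, the blow-up of the nodal quadric at its node. Let $D\simeq\PP^1\times\PP^1$ be the exceptional divisor, which is a section of $g$. Let $h_1,h_2$ be the pull-backs of the two rulings of $S$, and $\zeta=D+h_1+h_2$ the pull-back of the hyperplane class of the quadric. Then $A=2\zeta+h_1+h_2$, and both rulings of $D$ consist of $A$-lines. Hence $\cE|_D\simeq M^{\oplus2}$ for a line bundle $M$. By (\ref{Ext}), $M^{-1}$ is generated by two sections. Up to exchanging the rulings, $M=\cO(0,-m)$ with $m\ge0$. Since $\cO_D(N)=M^{\otimes 2}$, we get
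\[
N=\zeta-2mh_2,\qquad g_*\cO_Y(N)=\cO(0,-2m)\oplus\cO(1,1-2m),
\]
and $m\ge1$ because (\ref{Ext}) does not split.

Take $T\in|h_1|$. Then $T\simeq\FF_1$ and its $(-1)$-curve is an $A$-line, so a twist of $\cE|_T$ descends to a bundle $\mathcal{G}$ on $\PP^2$. The transform in $T$ of a line is either a fiber of $g$, or a curve with $A$-degree $3$ and $N$-degree $1-2m$. In both cases $e=1$, by (\ref{Basic}). By Van de Ven's theorem on uniform bundles (see \cite{OSS80}), $\mathcal{G}$ is a twist of $\cO\oplus\cO(1)$ or of $T_{\PP^2}$. Thus
\[
4m-1=-N^2\cdot T=\delta(\mathcal{G})\in\{-1,3\},
\]
so $m=1$. Now $H^1(Y,\cO_Y(N))\simeq\mathbb{C}$, hence $\cE$ is unique up to twist and automorphisms of $Y$.

On the other hand, the pull-back of $\cF_{11}$ has degree $1$ on the fibers of $g$. It is indecomposable, since $\cQ$ restricts to $T_{\PP^2}(-1)$ on the planes of one of the two families in the quadric. It is a Fano bundle by Remark \ref{Sufficient} below, because $A-\zeta=\zeta+h_1+h_2$ is ample. So it coincides with $\cE$.
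\end{proof}

\begin{remark}\label{Sufficient}
If $\cE$ is globally generated and $A-c_1(\cE)$ is ample, then $X$ is Fano. Indeed $2\xi$ is nef and $\pi$-ample, so $2\xi+\pi^*(A-c_1(\cE))$ is ample.
\end{remark}

\section{The list of Fano bundles}\label{SecList}

In this section we prove Theorem \ref{Main}. Recall that the base of a Fano bundle is Fano \cite[Theorem 1.6]{SW90a}.

\subsection{The indecomposable case}

\begin{tcolorbox}[title={Roadmap},colback=gray!5,colframe=black!60,boxrule=0.5pt,arc=1mm]
\begin{itemize}
\item By Lemma \ref{FanoDown}(a), every pair $(Y,\cE)$ is obtained from a pair with primitive base by blowing up curves, and at each step the bundle is Fano.
\item We first decide which of the pairs in Proposition \ref{Primitive} are Fano.
\item For each pair found, we determine all curves that can be blown up. We repeat this until there are none.
\end{itemize}
\end{tcolorbox}

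Pull-back by a contraction preserves the algebra of endomorphisms of a bundle, so it preserves indecomposability in both directions.

\paragraph{Pairs with primitive base.}
The bundle $\cF_1$ has $e=1$ on every line, and $\cF_5$ has $e=1$ on every ruling. For $\cF_2,\cF_3,\cF_4$, the jumping lines have $e=2$ and form a curve in the dual plane, of degree $1,2,3$ respectively (see \cite{OSS80}). In particular they cover $\PP^2$. When $g\colon Y\to\PP^2$ is given, we set $H:=g^*\cO(1)$.

\begin{lemma}\label{Start}
The indecomposable Fano bundles on primitive threefolds are, up to twist, $\cF_6,\dots,\cF_{10}$ and the pull-backs of
\begin{itemize}
\item $\cF_1$ to \emph{2-18, 2-24, 2-32, 2-34, 2-35};
\item $\cF_2,\cF_3,\cF_4$ to $\PP^1\times\PP^2$, and $\cF_5$ to $(\PP^1)^3$;
\item $\cF_{11}$ to \emph{3-31}.
\end{itemize}
\end{lemma}
\begin{proof}
We only have to examine $\cE=g^*\cF_i$ as in Proposition \ref{Primitive}.

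Let $i=1$, and let $C$ be a rational curve of minimal degree in the ray not contracted by $g$. By Theorem \ref{MM}(b) we have $c_1(\cE)\cdot C=H\cdot C=1$. If $A\cdot C=1$, this contradicts (\ref{Basic}). If $A\cdot C\ge2$, then $A-H$ is ample and Remark \ref{Sufficient} applies. The second case gives the five families in the statement.

Let $i\in\{2,3,4\}$. If $Y\ne\PP^1\times\PP^2$, then Lemma \ref{Sections} applies to a general line. Over a jumping line we find a curve with $A\cdot C\le2$ and $e(C)=2$, against (\ref{Basic}). Similarly, if $i=5$ and $Y\ne(\PP^1)^3$, then Lemma \ref{Sections} applies to one of the rulings, and gives a curve with $A\cdot C\le 1$ and $e(C)=1$. In the remaining cases $X=\PP^1\times\PP(\cF_i)$ is Fano.
\end{proof}

\paragraph{Curves that can be blown up.}
Let $\cE$ be a Fano bundle on $Y$. We say that a smooth irreducible curve $B\subset Y$ is \emph{admissible} if the pull-back of $\cE$ to $\Bl_BY$ is a Fano bundle, and we write $D$ for the exceptional divisor. We say that a rational curve $C\subset Y$ is \emph{tight} if $d(C)=1$. For instance, $A$-lines are tight.

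The strict transform $\tilde C$ of a rational curve $C\ne B$ has $d(\tilde C)=d(C)-D\cdot\tilde C$. By (\ref{Basic}), an admissible curve $B$ satisfies the following two conditions:
\begin{itemize}
\item[(T1)] $B$ meets no tight curve different from $B$;
\item[(T2)] if $C\ne B$ is a smooth rational curve, then $B\cap C$ has length at most $d(C)-1$.
\end{itemize}

\begin{lemma}\label{NoBlowup}
The pairs in Lemma \ref{Start} that come from $\cF_i$ with $i\notin\{1,6,7\}$ have no admissible curves.
\end{lemma}
\begin{proof}
For $i=2,3,4,5$, the jumping lines (respectively the rulings) in the slices $\{pt\}\times Z_i$ are tight. They cover $Y$, and each of them meets another one, so (T1) always fails. For $i=11$ the fibers of $g$ are tight, they cover $Y$, and each of them meets an $A$-line in the exceptional quadric. Again (T1) fails.

For $i=8,9,10$ there is a complete two-dimensional family of tight lines. On $V_4$ and $V_5$ all lines are tight. On $Q^3$ we take the lines that map onto jumping lines of $\cF_6$, which form a hyperplane section of $G(1,3)$. Given $B$, choose a complete curve in this family that does not pass through $[B]$. The corresponding lines sweep out a surface, which meets $B$ because $\rho_Y=1$.
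\end{proof}

\begin{lemma}\label{Blowup67}
For $(\PP^3,\cF_6)$ the admissible curves are the lines. For $(Q^3,\cF_7)$ they are the lines and the smooth conics. The three resulting pairs have no admissible curves.
\end{lemma}
\begin{proof}
Call \emph{distinguished} the jumping lines of $\cF_6$ in the first case, and all lines of $Q^3$ in the second. They have $d=2$. The distinguished lines through a point $x$ sweep out a hyperplane section $P_x$, which is a plane or a quadric cone with vertex $x$.

Let $B$ be admissible and not a line, and let $x\in B$. By (T2), $B$ meets $P_x$ only at $x$, and the tangent line to $B$ at $x$ is not distinguished. So the tangent line is not in the tangent cone of $P_x$, and $\deg B=P_x\cdot B$ is the multiplicity of $P_x$ at $x$. This is impossible in $\PP^3$, and gives $\deg B=2$ in $Q^3$.

Conversely, the curves in the statement are cut out by hyperplanes. Let $P$ be the hyperplane class. On the blow-up, $A-c_1(\cE)=P+(P-D)$ is ample, and Remark \ref{Sufficient} applies.

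On $\Bl_BY$, the fibers of $D\to B$ are tight, and so are the transforms of the distinguished lines that meet $B$ and differ from $B$. Let $B'$ be any curve in $\Bl_BY$. If $B'$ is a fiber of $D$, it meets one of these transforms. If $B'$ meets $D$ and is not a fiber, it meets a fiber. If $B'\cap D=\emptyset$, take $x\in B'$; since $P_x$ meets $B$, some distinguished line joins $x$ to $B$. In all cases (T1) fails.
\end{proof}

\begin{lemma}\label{Blowup1}
The pairs obtained from the pull-backs of $\cF_1$ in Lemma \ref{Start} by successive admissible blow-ups are the five pairs with $\rho_Y=3$ in the first block of Table \ref{TableInd}.
\end{lemma}
\begin{proof}
Here $\cE=g^*\cF_1$. It has $e=0$ on curves contracted by $g$, and $e=1$ on curves that map isomorphically onto lines.

\emph{Step 1: if $g\colon Y\to\PP^2$ is a conic bundle with $\Delta\ne\emptyset$, there are no admissible curves.} If $g(B)$ is a curve, it meets $\Delta$, so $B$ meets an $A$-line in a singular fiber. If $B$ is a component of a reducible fiber, it meets the other component. Otherwise $B$ is the support of a fiber. Then Lemma \ref{Sections}, applied to a line through the point $g(B)$, gives a tight curve meeting $B$. This settles 2-18 and 2-24.

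\emph{Step 2: $Y=\PP^1\times\PP^2$.} We have $A=2h+3H$. The fibers of $g$ and the lines in the slices $\{pt\}\times\PP^2$ have $d=2$. By (T2), $h\cdot B\le1$, and $g|_B$ is constant or an embedding. If $h\cdot B=0$, then $B$ is a line in a slice, again by (T2). If $h\cdot B=1$, then $B$ is the graph of a constant map, or of an isomorphism of $\PP^1$ onto a line or a conic.

In these four cases $\mathcal{I}_B(h+H)$ is globally generated. So on the blow-up $A-H=(h+H)+(h+H-D)$ is ample, and $B$ is admissible. We obtain 3-26, 3-28, 3-24 and 3-17.

\emph{Step 3: $Y=W$.} The fibers of the other projection are tight and cover $Y$, so $B$ is one of them. Write $W=\{\sum x_iy_i=0\}$, with $g(x,y)=x$ and $B=\{y_0=y_1=0\}$. The map $((y_0:y_1),x)$ presents $\Bl_BW$ as the blow-up of $\PP^1\times\PP^2$ along $\{x_2=x_0y_0+x_1y_1=0\}$. This is the pair on 3-24 found in Step 2.

\emph{Step 4: $Y=\Bl_p\PP^3$.} Let $D_0$ be the exceptional plane and $P=H+D_0$ the hyperplane class, so that $A=2P+2H$. The lines in $D_0$ are tight, hence $B\cap D_0=\emptyset$. By (T2), $g$ embeds $B$ as a plane curve, of degree $k$. Since $\cO_B(P)=\cO_B(H)$ has at most three independent sections, $B$ lies in a plane $\Pi\subset\PP^3$. We can take $p\notin\Pi$: this is automatic if $k\ge2$. A general line in $\Pi$ has $d=3$, so $k\le2$ by (T2).

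If $k=1$, the pencil of planes through $B$, together with $g$, presents $\Bl_BY$ as the blow-up of $\PP^1\times\PP^2$ along a line in a slice. This is the pair on 3-26 found in Step 2.

If $k=2$, then $\Bl_BY$ is 3-19. Let $K$ be the cone over $B$ with vertex $p$. The linear system $|P+H-D|$ contains $\tilde\Pi+|H|$ and $\tilde K+D_0$, so it is base point free. It is positive on the curves on which $P$ is trivial, namely the curves in $D_0$ and the fibers of $D$. Thus $A-H=P+(P+H-D)$ is ample, and $B$ is admissible.

\emph{Step 5: there are no further blow-ups.} Step 1 applies to 3-17, 3-19, 3-24 and 3-26. In $\PP^1\times\FF_1$, the fibers of the rulings of the slices $\{pt\}\times\FF_1$ are tight and cover $Y$. Each of them meets a $(-1)$-curve, which is an $A$-line, so (T1) fails.
\end{proof}

Lemmas \ref{Start} to \ref{Blowup1} show that the indecomposable Fano bundles are exactly those in Table \ref{TableInd}.

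\subsection{The decomposable case}

Let $\cE=\cO_Y\oplus\cO_Y(L)$; up to twist, $L$ is determined only up to sign. On the two natural sections, $-K_X$ restricts to $A+L$ and $A-L$. Moreover $-\frac12K_X$ is the tautological class of the sum of the $\mathbb{Q}$-line bundles $\frac12(A+L)$ and $\frac12(A-L)$. Therefore
\begin{equation}\label{SplitCriterion}
X\text{ is Fano}\iff A+L\text{ and }A-L\text{ are ample}.
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{Main}]
The case $L=0$ gives (a). Suppose that $L\ne0$ satisfies (\ref{SplitCriterion}). Then $L$ is trivial on all $A$-lines, so some extremal ray of $Y$ has length at least $2$.

If $\rho_Y=1$, the degree of $L$ must be smaller in absolute value than the index of $Y$. If $\rho_Y=2$, by Theorem \ref{MM}(b) the solutions are $L=(a_1,a_2)$ with $|a_i|<\mu_i$. Up to sign, and to the involution of $W$ exchanging its projections, we get the first two blocks of Table \ref{TableSplit}. For $\rho_Y\ge3$ we go through Theorem \ref{MM}(d).

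Let $Y=\PP^1\times S$ and $L=ah+M$, with $M\in\Pic(S)$. The condition is that $|a|\le1$ and that $-K_S\pm M$ are ample. For $S=\PP^1\times\PP^1$ this means that both degrees of $M$ lie in $\{0,\pm1\}$. For $S=\FF_1$ it means $M\in\{0,\pm H\}$. For $S=S_d$ with $d\le7$ it means $M=0$, because the $(-1)$-curves span $N_1(S)$. Up to sign and isomorphism we get $5$, $4$ and $7$ types.

Let $Y=\PP_S(\cV)$ be one of the five $\PP^1$-bundles. In each case $\cV$ is globally generated, $-K_S-\det\cV$ has degree $1$ on the two extremal curves of $S$, and $\cV$ has a trivial quotient on each of them. These quotients give two independent $A$-lines on which $\zeta$ vanishes, so $L=a\zeta$. The fibers give $|a|=1$. Conversely $A-\zeta=\zeta+g^*(-K_S-\det\cV)$ is ample, where $g$ is the projection, and so is $A+\zeta$.

Finally, let $Y$ be 3-26, 3-19 or 3-14. The projection from $p$ is a conic bundle onto $\PP^2$, and the components of a singular fiber are independent $A$-lines. So $L=aH$, and the lines in the exceptional plane give $|a|=1$. On 3-26 and 3-19 we saw in Lemma \ref{Blowup1} that $A-H$ is ample. On 3-14 it is not, because the lines in the plane of the cubic become $A$-lines with $H$-degree $1$.
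\end{proof}

\section{The case of small modifications}\label{SecSQM}

In this section we prove Theorem \ref{MainSQM}. Consider the following assumption:
\begin{itemize}
\item[$(\star)$] $Y$ is Fano, and $X=\PP(\cE)$ is an SQM of a smooth Fano 4-fold but is not Fano.
\end{itemize}

\begin{lemma}[\cite{Cas13}, Remark 3.6; \cite{Pas26}, Lemma 3.1]\label{Exceptional}
Under $(\star)$, $X$ contains a non-empty finite set of disjoint smooth rational curves with normal bundle $\cO(-1)^{\oplus3}$, called \emph{exceptional lines}, with the following property. If another irreducible curve $\Gamma$ meets their union in $s\geq 0$ points, then $-K_X\cdot\Gamma\ge1+s$. When $\Gamma$ is smooth, the points may be counted with multiplicity.
\end{lemma}

As in \cite[Lemma 3.6]{Pas26}, we apply this to the fibers of $\pi$, and find that $\pi$ embeds the union of the exceptional lines in $Y$. We call their images the \emph{marked curves}. They are smooth, rational and pairwise disjoint. Every rational curve with $d(C)\le0$ is marked. A marked curve has $e(C)>0$, since otherwise $-K_X$ would be ample on $\pi^{-1}(C)$.

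\subsection{Marked curves and $A$-lines}

We say that a surface $G\subset Y$ is \emph{swept by $A$-lines} if it is the union of the members of a complete irreducible one-dimensional family of $A$-lines.

\begin{lemma}\label{Marked}
Assume $(\star)$, and let $C$ be a marked curve. Then:
\begin{itemize}
\item[(a)] $\cE$ is indecomposable;
\item[(b)] $C$ meets no $A$-line different from $C$;
\item[(c)] $G\cdot C\le0$ for every surface $G$ swept by $A$-lines.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\ell$ be the exceptional line over $C$; it has $-K_X\cdot\ell=-1$.

(a) If $\cE$ splits, then $-K_X=Y_0+Y_\infty+\pi^*A$ for two disjoint sections $Y_0,Y_\infty$. Hence $(Y_0+Y_\infty)\cdot\ell\le-2$. So $\ell$ lies in one of the sections, say $Y_0$, and $Y_0\cdot\ell\le-2$. This is impossible, because $\cO_\ell(Y_0)$ is a quotient of $\cN_{\ell/X}=\cO(-1)^{\oplus3}$.

(b) An $A$-line $C'\ne C$ meeting $C$ is not marked, so $e(C')=0$. Then $\pi^{-1}(C')$ is covered by curves of anticanonical degree $1$. One of them meets $\ell$, against Lemma \ref{Exceptional}.

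(c) We may assume that $G$ meets $C$. By (b), $C$ is a member of the family sweeping $G$, and no other member meets it. The bundle $\cN_{C/Y}$ has degree $-1$ and is a quotient of $\cN_{\ell/X}$, so it is $\cO\oplus\cO(-1)$. Hence the Hilbert scheme of $Y$ is a smooth curve near $[C]$, and its universal family maps to $Y$ by an embedding near $C$. The image coincides with $G$ near $C$, so $G\cdot C=-1$.
\end{proof}

\begin{proposition}\label{NoConic}
Under $(\star)$, $Y$ has no conic bundle with $\Delta\ne\emptyset$ onto $\PP^2$, $\PP^1\times\PP^1$ or $\FF_1$.
\end{proposition}
\begin{proof}
Suppose that $g\colon Y\to S$ is such a conic bundle. An $A$-line that is not marked has $e=0$. Applying this to a general singular fiber, we see that $\cE$ has even degree on the fibers of $g$. Then a smooth fiber that is not marked also has $e=0$. There are finitely many marked curves, so by Lemma \ref{Descent}(b) we may assume $\cE=g^*\cF$.

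It follows that no marked curve is contracted by $g$. By Lemma \ref{Marked}(b), the marked curves are disjoint from $g^{-1}(\Delta)$. In particular $S\ne\PP^2$.

There is a ruling $S\to\PP^1$ whose fibers have positive intersection with $\Delta$. Otherwise $S=\FF_1$ and $\Delta$ is a union of fibers. The $(-1)$-curve would then meet $\Delta$ transversally, and Lemma \ref{Sections} would give a curve with $A\cdot C\le0$.

By Lemma \ref{Sections} again, every fiber $\lambda$ of this ruling is the isomorphic image of an $A$-line. This $A$-line meets $g^{-1}(\Delta)$, so it is not marked, and $\cF$ has $e(\lambda)=0$. Therefore a twist of $\cF$ is a pull-back from $\PP^1$, and $\cE$ splits. This contradicts Lemma \ref{Marked}(a).
\end{proof}

\begin{remark}\label{Discriminant}
Let $\mathcal{G}$ be a rank two bundle on a smooth surface $T$, and let $p\colon T\to B$ be a $\PP^1$-bundle or a conic bundle onto a curve. If $e=0$ on all components of all fibers, then $\cEnd(\mathcal{G})$ is a pull-back from $B$, so $\delta(\mathcal{G})=c_2(\cEnd(\mathcal{G}))=0$.

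Suppose instead that $p$ is a $\PP^1$-bundle, and that $e=0$ on the general fiber but not on all fibers. Twist $\mathcal{G}$ so that it has degree $-2$ on the fibers. Then $p_*\mathcal{G}=0$, and Riemann--Roch gives
\[
\delta(\mathcal{G})=-4\chi(\mathcal{G})=4\,\mathrm{length}(R^1p_*\mathcal{G})>0 .
\]
\end{remark}

\begin{proof}[Proof of Theorem \ref{MainSQM}(a)]
Assume $(\star)$. The bundle $\cE$ is indecomposable by Lemma \ref{Marked}(a). By Proposition \ref{NoConic} and Theorem \ref{MM}, it remains to exclude the following cases:
\begin{enumerate}
\item $\rho_Y=1$ and $Y$ has index $1$;
\item $\rho_Y=2$, and both extremal rays are birational of length $1$;
\item $\rho_Y=2$, and $Y$ is both the blow-up of a curve of positive genus and a fibration in del Pezzo surfaces of degree at most $6$;
\item $Y$ is 3-18.
\end{enumerate}

In case 1, $Y$ contains an $A$-line by Shokurov's theorem (see \cite[Chapter 4]{IP99}). It moves in a family of dimension at least one, so there is an ample surface swept by $A$-lines. In case 2, the two exceptional divisors are swept by $A$-lines and generate the effective cone, so a positive combination of them is ample. Both cases contradict Lemma \ref{Marked}(c).

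We treat the last two cases together. We first show that all marked curves are fibers of one exceptional divisor $G_1$.

In case 3, let $G_1$ be the exceptional divisor, and $\Sigma$ a general fiber of the del Pezzo fibration. The $(-1)$-curves in the fibers give a surface $G_2$ swept by $A$-lines and dominating $\PP^1$. The only rational curves in $G_1$ are the fibers of its ruling, so $G_2\ne G_1$. Thus $G_2$ is non-negative on the birational ray and positive on the other ray. By Lemma \ref{Marked}(c), every marked curve is a fiber of $G_1$. Note that $\Sigma$ and $G_2$ span $N^1(Y)$.

In case 4, let $G_1$ and $G_2$ be the exceptional divisors over the line and the conic. Let $G_3$ be the transform of the plane of the conic, and $\Sigma\simeq S_7$ the transform of a general plane through the line. The surface $G_3$ is swept by $A$-lines, namely the transforms of the lines through the point where the blown-up line meets that plane. Since $G_2+G_3$ is the pull-back of a plane, Lemma \ref{Marked}(c) shows that a marked curve is a fiber of $G_1$ or of $G_2$. The second option is excluded because $G_3$ is positive on the fibers of $G_2$. Note that $\Sigma$, $G_2$ and $G_3$ span $N^1(Y)$.

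In both cases $\Sigma$ contains no marked curve, and it has a conic bundle with a singular fiber. As in the proof of Proposition \ref{NoConic}, $e=0$ on all components of the fibers of this conic bundle. So $\delta(\cE)\cdot\Sigma=0$ by Remark \ref{Discriminant}.

For $j\ge2$, none of the $A$-lines sweeping $G_j$ is marked. The normalization of their family is a $\PP^1$-bundle over a curve \cite[II.2.8]{Kol96}, so $\delta(\cE)\cdot G_j=0$ as well. Hence $\delta(\cE)$ is numerically trivial.

However, the general fiber of $G_1$ has $e=0$, while a marked fiber has $e>0$. By Remark \ref{Discriminant} we get $\delta(\cE)\cdot G_1>0$, a contradiction.
\end{proof}

\subsection{Non-Fano examples with $\rho_Y=2$ and $\rho_Y=3$}

\begin{proof}[Proof of Theorem \ref{MainSQM}(b)]
Let $Y$ be the blow-up of $\PP^3$ along the line $B=\{x_0=x_1=0\}$, with exceptional divisor $D=\{t=0\}$ and hyperplane class $P$. This is 2-33. Write $x_0=tu_0$ and $x_1=tu_1$. The sections $u_0,u_1$ of $\cO_Y(P-D)$ have no common zero, so
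\[
\cE:=\coker\Bigl(\cO_Y\xrightarrow{(u_0,u_1,x_2)}\cO_Y(P-D)^{\oplus2}\oplus\cO_Y(P)\Bigr)
\]
is locally free. On the fiber of $D$ over $(0:0:0:1)$, which is an $A$-line, it restricts to $\cO(2)\oplus\cO$. Hence $X=\PP(\cE)$ is not Fano. In fiber coordinates $(y_0:y_1:v)$, its equation is
\begin{equation}\label{Equation}
u_0y_0+u_1y_1+x_2v=0 .
\end{equation}

Now consider the smooth 4-fold $V=\{x_0y_0+x_1y_1+x_2y_2=0\}\subset\PP^3\times\PP^2$, with hyperplane classes $P$ and $P'$. Let $X^+$ be its blow-up along the surface $\{x_0=x_1=y_2=0\}$, with exceptional divisor $E_1=\{t=0\}$. Writing $x_0=tu_0$, $x_1=tu_1$ and $y_2=tv$, we find that $X^+$ is also given by (\ref{Equation}). These coordinates identify
\[
X\setminus\{t=y_0=y_1=x_2=0\}\ \simeq\ X^+\setminus\{u_0=u_1=x_2=0\}.
\]
The removed loci are a curve and a plane, so $X\dashrightarrow X^+$ is an SQM. The class $P+P'-E_1$ is globally generated and ample over $V$, hence
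\[
-K_{X^+}=(2P+P')+(P+P'-E_1)
\]
is ample.

Finally, let $B'\subset\PP^3$ be a line disjoint from $B$. Over $\PP^3\setminus B$, the 4-folds $X$ and $X^+$ are the same $\PP^1$-bundle. We blow up the preimage of $B'$ in both. From $X$ we get a non-Fano $\PP^1$-bundle over $\Bl_{B\cup B'}\PP^3$, which is 3-25. From $X^+$ we get a smooth SQM of it, with a new exceptional divisor $E_2$ and anticanonical class
\[
(P+P')+(P+P'-E_1)+(P-E_2).
\]
The first summand is the pull-back of an ample class on $V$. The sum of the other two is globally generated and ample over $V$. Hence this 4-fold is Fano.
\end{proof}

\end{document}
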